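\documentclass[a4paper, fleqn]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[english]{babel}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{que*}{Question}
\DeclareMathOperator{\conv}{conv}

\title{A proof of the Dolnikov--Eckhoff conjecture on line transversals to congruent disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that any three members of a finite family of unit disks in the plane are met by a line.
Let $\lambda(B,3)$ be the least radius to which the disks of every such family must be enlarged, with their
centers fixed, so that one line meets them all. Let $\lambda_{disj}(B,3)$ be the same quantity for families
of pairwise disjoint disks.

Eckhoff and Dolnikov conjectured that $\lambda(B,3) = \frac{1+\sqrt5}{2}$. The best upper bound so far,
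$1.645$ for both constants, was obtained with computer assistance (Magazinov, 2017).

We prove that $\lambda(B,3) = \lambda_{disj}(B,3) = \frac{1+\sqrt5}{2}$, and that this radius is needed
only when the convex hull of the centers is a regular pentagon. The proof is elementary and can be checked by hand.
\end{abstract}

\section{Introduction}

Fix a planar convex body $K$ and an integer $s \geq 3$. Following~\cite{Mag17}, we say that a set
$X \subset \mathbb R^2$ has the {\it property $T(K)$} if some line meets all the translates $K + x$, $x \in X$.
It has the {\it property $T(K,s)$} if all its subsets of size at most $s$ have the property $T(K)$.
Gr\"unbaum~\cite{Gru58} asked how far the second property is from the first.

\begin{que*}
Find the least number $\lambda = \lambda(K,s)$ such that $T(K,s)$ implies $T(\lambda K)$ for all finite sets.
Find also the least number $\lambda_{disj}(K,s)$ that works for those finite sets $X$ whose
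translates $K + x$ are pairwise disjoint.
\end{que*}

Let $B$ be the unit disk centered at the origin, and put
\[
  \tau = \frac{1+\sqrt5}{2}, \qquad \sigma = \frac1\tau = \tau - 1.
\]
The regular pentagon shows that $\lambda(B,3) \geq \lambda_{disj}(B,3) \geq \tau$. Eckhoff~\cite{Eck69} in 1969 and
Dolnikov in 1972 (see~\cite{Jer07} and~\cite[Conjecture~4.2.25]{HW17}) suggested that there is no worse example.

\begin{conj}[Dolnikov, Eckhoff]\label{conj:DE}
$\lambda(B,3) = \tau$.
\end{conj}

Eckhoff proved that $\lambda(B,3) \leq 2$, and Jer\'onimo Castro and Rold\'an-Pensado~\cite{JR11} lowered this to
about $1.79$. For disjoint disks, Heppes~\cite{Hep05} obtained $\lambda_{disj}(B,3) \leq 1.65$.
Jer\'onimo Castro~\cite{Jer07} reached the constant $\tau$ under the stronger hypothesis $T(B,4)$.
The closest earlier work is that of Magazinov~\cite{Mag17}. He combined the minimum area ellipse with a computer search
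to show that $\lambda(B,3) \leq 1.645$, and we know of no later improvement for either constant.

Here we prove Conjecture~\ref{conj:DE} and determine the convex hulls of the extremal sets.

\section{The main results}

The {\it width} of a set is the least width of a closed strip containing it. For a triangle, this is the altitude
to a longest side.

\begin{thm}\label{thm:main}
$\lambda(B,3) = \lambda_{disj}(B,3) = \tau$.
\end{thm}

\begin{thm}\label{thm:width}
Let $X \subset \mathbb R^2$ be a finite set in which every triple has width at most $1$.
Then $X$ has width at most $\tau$. If equality holds, then $\conv X$ is a regular pentagon.
\end{thm}

As in~\cite{Mag17}, we select a few points of $X$ by an extremal condition and study where the remaining points can lie.
In place of the contact points of an ellipse, we use a triangle that maximizes the functional~\eqref{eq:Phi} below.
From this triangle and two widths of $X$ we construct a triangle that is at least as good.
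The paper is arranged as follows.

\begin{itemize}
  \item Section~\ref{sec:reduction} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:width}.
  \item Section~\ref{sec:aux} defines the functional and states the auxiliary results.
  \item Sections~\ref{sec:apriori} and~\ref{sec:lemmas} prove the lemmas.
  \item Sections~\ref{sec:low} and~\ref{sec:high} treat the two kinds of extremal triangles.
  \item Section~\ref{sec:final} completes the proof of Theorem~\ref{thm:width}.
\end{itemize}

\section{Reduction of Theorem~\ref{thm:main} to Theorem~\ref{thm:width}}\label{sec:reduction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A set has the property $T(\lambda B)$ exactly when its width is at most $2\lambda$. So Theorem~\ref{thm:width},
applied to $\frac12 X$, gives $\lambda(B,3) \leq \tau$.

For the known lower bound, let $X$ be the vertex set of a regular pentagon with side $2/\sin 72^\circ > 2$.
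The unit disks centered at its points are disjoint, its triples have widths $2$ and $2\sigma$, and $X$ has width $2\tau$.
\end{proof}

\section{Some auxiliary results}\label{sec:aux}

Deleting the points that are not vertices of $\conv X$ does not change the width. So from now on we assume that
{\it $X$ is the vertex set of a convex polygon of width at least $\tau$, and every triple in $X$ has width at most $1$.}
We must show that the polygon is a regular pentagon of width $\tau$.

We write $[z_1z_2z_3]$ for {\it twice} the area of a triangle. The identities $\sigma + \sigma^2 = 1$,
$\tau + \sigma^2 = 2$ and $2\sigma = 1 + \sigma^3$ are used without comment.

\subsection{A functional on triangles}

For a triangle with doubled area $S$ and shortest side $s$, put
\begin{equation}\label{eq:Phi}
  \Phi = \min (\sigma S^2,\; S^2 - s^2).
\end{equation}
Let $M$ be the maximum of $\Phi$ over the triangles with vertices in $X$. Triangles with $\Phi = M$ are called {\it extremal}.

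\begin{lem}\label{lem:apriori}
$M \geq 1$.
\end{lem}

Put $r = \sqrt{\sigma M}$ and $p_0 = \sqrt{r^2 - \sigma^2}$. By the definition of $M$, for $z_1, z_2, z_3 \in X$ we have
\begin{equation}\label{eq:max}
  [z_1z_2z_3] > \tau r \quad \Longrightarrow \quad [z_1z_2z_3]^2 - |z_1z_2|^2 \leq M.
\end{equation}
An edge $z_1z_2$ of $\conv X$ is {\it critical} if $|z_1z_2| = r$ and $[z_1z_2z] = \tau r$ for some $z \in X$.

\begin{lem}\label{lem:flat}
Let $z_1, z_2 \in X$ and $|z_1z_2|^2 = p^2 + \sigma^2$, where $p \geq p_0$. Suppose that $[z_1z_2z] \leq \sigma(p - p_0)$
for all $z \in X$ on one side of the line $z_1z_2$. Then $z_1z_2$ is a critical edge.
\end{lem}

\subsection{Coordinates attached to a triangle}

A {\it frame} is a triple $(a,b,c)$ of distinct points of $X$ such that $L = |ab| \geq \sqrt\tau$ and the angle
$\psi = \angle bac$ does not exceed $\phi = \arcsin (1/L)$. For a frame we write
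\[
  D = |ac|, \quad H = D \sin\psi, \quad h = L \sin\psi, \quad k = \cos\psi, \quad \omega = \phi + \psi.
\]
Thus $[abc] = LH = Dh$ and $k \geq \cos\phi \geq \sigma$.

We use two Cartesian coordinate systems. In the first, $(\xi, V)$, we have $a = (0,0)$, $b = (L,0)$ and $V(c) = H$. Put
\[
  \alpha = V\cos\phi - \xi\sin\phi, \qquad \beta = V\cos\phi - (L - \xi)\sin\phi.
\]
These are the signed distances to the legs of the isosceles triangle with base $ab$ and base angles $\phi$.
At every point $z$,
\begin{equation}\label{eq:ab}
  1 + \alpha + \beta = 2V\cos\phi, \qquad [abz]^2 - |bz|^2 = L^2 \beta (1 + \alpha).
\end{equation}
The hypothesis on triples implies that
\begin{equation}\label{eq:wedge}
  \text{every $z \in X$ satisfies } V(z) \leq 1, \text{ or } \alpha(z) \leq 0, \text{ or } \beta(z) \leq 0.
\end{equation}
Indeed, if $V(z) > 1$, then $az$ or $bz$ is a longest side of $abz$. This side makes an acute angle with $ab$,
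whose sine is at most $1/L$.

In the second system, $(x,y)$, we have $c = (0,0)$, $a = (D,0)$ and $y(b) = -h$. Put
\[
  v = -\alpha(c) = D\sin(\phi - \psi) \geq 0, \qquad \beta_0 = \beta(c) = D \sin\omega - 1.
\]
Then
\begin{equation}\label{eq:xy}
  V = H - x\sin\psi + ky, \qquad \beta = \beta_0 - x\sin\omega + y\cos\omega,
\end{equation}
and $\alpha$ is non-decreasing in $x$. Let $P_V = (p_V, \sigma)$ and $P_\beta = (p_\beta, \sigma)$ be the points of the
line $y = \sigma$ with $V = 1$ and $\beta = 0$, respectively. The next two lemmas hold for any frame.

\begin{lem}\label{lem:proj}
Suppose that a point $Z$ of the line $y = \sigma$ satisfies one of the inequalities
\[
  \text{\rm (i)}\ \ \sigma + k(H - V(Z)) \geq r\sin\psi, \qquad
  \text{\rm (ii)}\ \ \beta_0 - \beta(Z) \geq M\sin^2(\omega/2).
\]
Then $x(Z) \geq p_0$. If $x(Z) = p_0$, then that inequality is an equality, and in case {\rm (ii)} both its sides equal $\sigma$.
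\end{lem}

\begin{lem}\label{lem:cap}
Let $p_1 \geq p_0$, and let $y \geq -1$ on $X$. Suppose that
\begin{itemize}
  \item[\rm (a)] every $z \in X$ with $y(z) \geq \sigma$ satisfies $|cz|^2 \geq p_1^2 + \sigma^2$;
  \item[\rm (b)] every $z \in X$ with $0 < y(z) < \sigma$ belongs to the set
  $\Omega = \{ x \geq 0,\ p_1 y - \sigma x \leq \sigma(p_1 - p_0) \}$.
\end{itemize}
Then $p_1 = p_0$, and there is a critical edge.
\end{lem}

Their first application concerns long chords. Consider the increasing function $f(L) = 2L\sqrt{L^2 - 1} - L^2$.

\begin{lem}\label{lem:long}
Let $a, b \in X$, $|ab| \geq \tau r$ and $f(|ab|) \geq M$. Then all points of $X$ are within distance $1$ of the line $ab$.
\end{lem}

\subsection{Extremal triangles}

In this subsection $abc$ is an extremal triangle, labelled so that $|bc| \leq |ab| \leq |ac|$.

\begin{lem}\label{lem:extremal}
The triple $(a,b,c)$ is a frame, $|y| \leq 1$ on $X$, and
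\begin{gather}
  \sigma < h \leq \min(1,H), \quad D \leq 2kL, \quad v < \sigma, \quad \beta_0(1 - v) \geq M\sin^2\phi, \label{eq:basic}\\
  \sigma + k(H - 1) \geq \sigma Hh \geq r\sin\psi. \label{eq:near}
\end{gather}
If $k > \sigma$, then the first inequality in~\eqref{eq:near} is strict unless $H = h = 1$.
\end{lem}

By Lemma~\ref{lem:proj}, it follows that $p_V, p_\beta \geq p_0$. Put
\[
  \varepsilon = \frac{v \max(0, 1 - \beta_0)}{2\cos\phi},
\]
and let $\hat c$ be the point with $\alpha = 0$ and $V = H + \varepsilon$. By~\eqref{eq:ab},
\begin{equation}\label{eq:chat}
  \beta(\hat c) = 2(H + \varepsilon)\cos\phi - 1 = \beta_0 - v\min(1, \beta_0).
\end{equation}
We call the triangle {\it low} if $H + \varepsilon \leq 1$, and {\it high} otherwise.

\begin{prop}\label{prop:low}
If $abc$ is low, then $|ab| = |ac| = \tau r$. Moreover, the edge of $\conv X$ that goes from $c$ into the half-plane $y > 0$
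is critical and parallel to $ab$.
\end{prop}

\begin{prop}\label{prop:high}
If $abc$ is high, then $[abc] > \tau r$, and there is a critical edge.
\end{prop}

\section{The a priori bound $M \geq 1$}\label{sec:apriori}

This section uses the classical device of a triangle of maximum area. Its notation is independent of that for frames.

\begin{proof}[Proof of Lemma~\ref{lem:apriori}]
Suppose that $M < 1$. Let $abc$ be a triangle in $X$ for which $\Delta = [abc]$ is largest. Let $bc$ be its longest side,
$D = |bc|$, and $h = \Delta/D \leq 1$. Take affine coordinates with $a = (0,0)$, $b = (1,0)$, $c = (0,1)$.
By maximality, each point of $X$ has both coordinates at most $1$ and their sum at least $0$. Choose points
\[
  P = (y_1, y_2), \qquad Q_1 = (-q_1,\, q_1 + u_1), \qquad Q_2 = (q_2 + u_2,\, -q_2)
\]
of $X$ with the largest sum of coordinates, the least first coordinate and the least second coordinate, respectively.
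Then $q_i, u_i \geq 0$. Put $\theta = y_1 + y_2 \leq 2$ and $q = q_1 + q_2$. The strips parallel to the three sides give
\begin{equation}\label{eq:three}
  \theta \geq \frac\tau h, \qquad 1 + q_1 \geq \frac{\tau|ac|}{\Delta}, \qquad 1 + q_2 \geq \frac{\tau|ab|}{\Delta}.
\end{equation}
In particular, $h \geq \tau/2$ and $y_1, y_2 \geq \theta - 1 \geq \sigma$. Since $|ab| + |ac| \geq \sqrt{D^2 + 4h^2}$,
\begin{equation}\label{eq:q}
  2 + q \geq \tau\sqrt{h^{-2} + 4D^{-2}}.
\end{equation}

\noindent{\bf Step 1.} Some point of $X$ is at distance at least $\tau/2$ from the line of a diameter, so
$\Delta \geq \tau^2/2 > \sqrt\tau$. As $M < 1$, every side $s$ of $abc$ satisfies $s^2 > \Delta^2 - 1$.
The shortest side satisfies $s^2 \leq D^2/4 + h^2$. Hence $D^2(h^2 - \frac14) < 1 + h^2$, and therefore
\[
  \Delta^2 < \frac{h^2(1 + h^2)}{h^2 - 1/4} < 1.64^2, \qquad
  \frac1{h^2} + \frac4{D^2} > \frac1{h^2} + 4 - \frac5{1 + h^2} \geq 4\sigma.
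\]
For the first bound, use convexity in $h^2$ on $[\tau^2/4, 1]$. For the second, use the Cauchy--Schwarz inequality
$h^{-2} + (\sqrt5 - 1)^2 \geq 5/(1 + h^2)$. By~\eqref{eq:q}, $q > 2\sqrt\tau - 2 > 0.54$.

\noindent{\bf Step 2.} From $[aPQ_i] \leq \Delta$ we get $\theta q_i \leq 1$, so $q_i \leq \sigma$. From $[PQ_1Q_2] \leq \Delta$ we get
\begin{align*}
  1 &\geq (y_1 + q_1)(y_2 + q_2) - (y_1 - q_2 - u_2)(y_2 - q_1 - u_1) \\
    &= \theta q + u_1(y_1 - q_2) + u_2(y_2 - q_1) - u_1u_2.
\end{align*}
We claim that, whenever $0 \leq m \leq \min(u_1,\, u_2,\, y_1 - q_2,\, y_2 - q_1)$,
\begin{equation}\label{eq:alt}
  \theta q + m(\theta - q - m) \leq 1 \qquad \text{or} \qquad \theta - 1 + y_2q_1 + y_1q_2 \leq 1.
\end{equation}
If $y_1 - q_2 - u_2 \geq 0$, replace first $u_1$ and then $u_2$ by $m$ to get the first inequality.
The case $y_2 - q_1 - u_1 \geq 0$ is symmetric. If both numbers are negative, their product is at most
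$(1 - y_1)(1 - y_2)$, which gives the second inequality.

Take $m = 0$. The second inequality in~\eqref{eq:alt} implies $(\theta - 1)(1 + q) \leq 1$. Since $\theta \geq \tau$, both
alternatives give $q \leq 1/\theta \leq \sigma h$. Thus
\[
  2 + q \leq 2 + \sigma h \leq h^{-1} + \tau h \leq \tau\sqrt{h^{-2} + \tau h^2}.
\]
Comparison with~\eqref{eq:q} yields $\Delta \geq 2\sqrt\sigma > 1.57$. By~\eqref{eq:three} and Step~1,
\[
  q_i > \tau\sqrt{1 - \Delta^{-2}} - 1 > 0.24, \qquad \text{and so} \qquad q_i < \sigma h - 0.24 < 0.38.
\]
Both inequalities in~\eqref{eq:alt} now fail for $m = 0.14$, because
$0.54\tau + 0.14(\tau - 0.68) > 1$ and $1.24\tau - 1 > 1$. Hence $\min(u_1, u_2) < 0.14$; say $u_1 < 0.14$.

\noindent{\bf Step 3.} We show that $\Phi(bcQ_1) > 1$. We have $[bcQ_1] = (1 - u_1)\Delta > 1.35 > \sqrt\tau$.
Let $\ell$ be the length of the projection of $ac$ to $bc$. Then $\ell^2 > \Delta^2 - 2$, so $\ell > 0.68$.
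The components of $c - Q_1$ along and across $bc$ are
\[
  \zeta = (1 - u_1)\ell - q_1D \qquad \text{and} \qquad (1 - u_1)h.
\]
By~\eqref{eq:three}, the point $(-q_1, q_1)$ is at distance at least $\tau$ from $b$. Hence
$D - \ell + q_1D \geq \sqrt{\tau^2 - h^2} \geq \sqrt\tau$, and $\zeta \leq (1 - u_1)(D - \sqrt\tau)$.
Also $q_1D < 0.38\Delta < 0.63$, so $\zeta > -0.05$. Therefore $|\zeta| \leq (1 - u_1)(D - \sqrt\tau)$, and
\[
  [bcQ_1]^2 - |cQ_1|^2 \geq (1 - u_1)^2 E, \qquad E = \Delta^2 - h^2 - (\Delta/h - \sqrt\tau)^2.
\]
On the rectangle $1.57 \leq \Delta \leq 1.64$, $\tau/2 \leq h \leq 1$, the function $E$ is concave in each variable.
Its values at the four corners exceed $1.36$. Since $0.86^2 \cdot 1.36 > 1$, we obtain $\Phi(bcQ_1) > 1$, a contradiction.
\end{proof}

\section{Chords and frames: the proofs}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Put $s = |z_1z_2|$ and $d = p - p_0$. Then $s^2 = r^2 + 2p_0d + d^2$, so $r \leq s \leq r + d$.
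Lemma~\ref{lem:apriori} is equivalent to $\tau p_0 \geq r$.
Let $e \in X$ be farthest from the line $z_1z_2$ on its other side. Since $X$ has width at least $\tau$, we have
$S = [z_1z_2e] \geq \tau s - \sigma d > 0$. Therefore
\begin{gather*}
  S^2 - s^2 \geq (\tau s - \sigma d)^2 - s^2 = M + 2d(\tau p_0 + d - s) \geq M, \\
  \sigma S^2 \geq \sigma(M + r^2) = M.
\end{gather*}
If $d > 0$, then $s < r + d$, and both bounds are strict. They are also strict if $S > \tau s - \sigma d$.
As $\Phi(z_1z_2e) \leq M$, we conclude that $d = 0$, $s = r$ and $S = \tau r$. With $d = 0$, the hypothesis says that $z_1z_2$ is an edge.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:proj}]
Work in the coordinates $(x,y)$. By~\eqref{eq:xy}, the scalar products of $Z$ with the unit vectors of polar angles $\psi$ and $\omega/2$ are
\[
  \frac{\sigma + k(H - V(Z))}{\sin\psi} \qquad \text{and} \qquad \frac{\sigma + \beta_0 - \beta(Z)}{2\sin(\omega/2)}.
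\]
In case (i) the first is at least $r$. In case (ii) the second is at least $r$, by the inequality of arithmetic and geometric means.
Both unit vectors have positive $x$-coordinate, and $(p_0, \sigma)$ has length $r$. Hence $x(Z) \geq p_0$, and equality
forces equality at each step.
\end{proof}

If $y \geq -1$ on $X$, then some point of $X$ has $y \geq \tau - 1 = \sigma$. Walk along the boundary of $\conv X$
from $c$ to $a$ in the half-plane $y \geq 0$, and let $P = (p,t)$ be the first vertex with $t \geq \sigma$.
We call $P$ the {\it leading vertex}. Every point $z = (x,y)$ of $X$ separated from $a$ by the line $cP$ satisfies
\begin{equation}\label{eq:leading}
  0 < y < \sigma, \qquad [cPz] = py - tx.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:cap}]
Let $P$ be the leading vertex and $p' = \sqrt{|cP|^2 - \sigma^2}$. Then $p' \geq p$, and $p' \geq p_1$ by (a).
For $z$ as in~\eqref{eq:leading}, assumption (b) gives
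\[
  [cPz] \leq (p' - p_1)y + (p_1y - \sigma x) \leq \sigma(p' - p_0).
\]
By Lemma~\ref{lem:flat}, $cP$ is a critical edge. So $p' = p_0$, and hence $p_1 = p_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:long}]
Let $ab$ be a longest counterexample and $L = |ab|$. As $f(\sqrt2) < 1$, we have $L > \sqrt2$.
By the argument for~\eqref{eq:wedge}, and by symmetry, we may assume that some $c \in X$ has $V(c) > 1$ and $\alpha(c) \leq 0$.
Choose such a point with the largest angle $\psi = \angle bac$. Then $(a,b,c)$ is a frame with $H > 1$ and $\omega < \pi/2$.
Since $D = H/\sin\psi > L$, the lemma holds for $ac$; that is, $|y| \leq 1$ on $X$. We have
\[
  \sigma + k(H - 1) > \sigma \geq r\sin\psi, \qquad \beta_0 > 2\cos\phi - 1 = f(L)/L^2 \geq M\sin^2\phi.
\]
So $p_1 = \min(p_V, p_\beta) > p_0$ by Lemma~\ref{lem:proj}.

By~\eqref{eq:wedge} and the choice of $c$, every point of $X$ with $y > 0$ has $V \leq 1$ or $\beta \leq 0$.
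By~\eqref{eq:xy}, such a point has $x \geq p_1$ if $y \geq \sigma$, and $x \geq p_1y/\sigma$ if $y < \sigma$.
Now Lemma~\ref{lem:cap} gives $p_1 = p_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extremal}]
Put $S = [abc]$ and $s = |bc|$. Then $S \geq \tau r$ and $S^2 - s^2 \geq M$. The first inequality is the same as
$\sigma Hh \geq r\sin\psi$. Since $S \leq Ls$ and $s \leq L$, the second gives $L^2(L^2 - 1) \geq 1$, so $L^2 \geq \tau$.
As $ac$ is a longest side, $h \leq \min(1,H)$ and $\psi \leq \phi$. Thus $(a,b,c)$ is a frame.

The inequality $s \leq L$ means that $D \leq 2kL$. By~\eqref{eq:ab}, $L^2\beta_0(1 - v) \geq M$.
The factors $\beta_0$ and $1 - v$ are both positive, because their sum is $2H\cos\phi$.

Next, $s^2 \geq h^2 + (D - \sqrt{D^2 - h^2})^2$, so
\[
  M \leq D^2h^2 - 2D^2 + 2D\sqrt{D^2 - h^2} \leq f(D).
\]
The last step holds because the middle expression increases with $h^2 \in [0,1]$ when $D^2(D^2 - 1) \geq 1$.
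Also $D \geq S \geq \tau r$. By Lemma~\ref{lem:long}, $|y| \leq 1$ on $X$.

Let $d \geq D$ be the diameter of $X$. Some triangle in $X$ has a longest side of length $d$ and altitude $\eta \geq \tau/2$ to it.
The square of its shortest side is at most $d^2/4 + \eta^2$. Hence $M \geq (\tau d^2 - \tau^2)/4$, and
$\tau D^2 \leq (4 + \tau^2)M < \tau^4M$. Thus $M > \sigma^3D^2$. Comparing this with $M \leq \sigma D^2h^2$, we get $h > \sigma$.
Further,
\[
  D \geq \xi(c) = \tfrac12 L(1 + v + \beta_0) \geq L\sqrt{\beta_0(1 + v)}.
\]
So $\sigma^3 < M/D^2 \leq (1 - v)/(1 + v)$, which means that $v < \sigma$.

It remains to prove the first inequality in~\eqref{eq:near}. If $H \geq 1$, then
$\sigma + k(H - 1) \geq \sigma H \geq \sigma Hh$, and for $k > \sigma$ equality requires $H = h = 1$.
If $H < 1$, then $\sigma + k(H - 1) \geq \sigma - (1 - H) > \sigma H^2 \geq \sigma Hh$, because $H > \sigma$.
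\end{proof}

\section{Low extremal triangles}\label{sec:low}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
We have $L \geq LH \geq \tau r$. By~\eqref{eq:chat} and~\eqref{eq:basic},
\[
  f(L) = L^2(2\cos\phi - 1) \geq L^2\beta_0(1 - v) \geq M.
\]
Hence $L > \sqrt2$, and $V \leq 1$ on $X$ by Lemma~\ref{lem:long}. In particular, $k > \sigma$.
Let $P = (p,t)$ be the leading vertex.

\medskip
\noindent{\bf Case 1.} $V(P) \leq H$. By~\eqref{eq:xy}, $p \geq t\cot\psi$, and all points of $X$ satisfy
$x \geq p_V + (y - \sigma)\cot\psi$. Thus $p \geq p_V \geq p_0$. For $z$ as in~\eqref{eq:leading},
\[
  [cPz] \leq (p - t\cot\psi)(y - \sigma) + \sigma p - tp_V \leq \sigma(p - p_0).
\]
Since $|cP|^2 \geq p^2 + \sigma^2$, Lemma~\ref{lem:flat} shows that $cP$ is a critical edge. From $|cP| = r$ we get
$P = P_V$ and $p_V = p_0$. By Lemma~\ref{lem:proj}, equality holds throughout~\eqref{eq:near}.
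So $H = h = 1$ and $L = D = \tau r$. As $V(P) = 1 = H$, the edge $cP$ is parallel to $ab$.

\medskip
\noindent{\bf Case 2.} $V(P) > H$. We show that this is impossible. Put
\[
  \rho = \sqrt{Hh}, \quad w = 1 - \rho, \quad \delta = \frac\sigma t\,(V(P) - H), \quad \kappa = 2(1 - k), \quad m = M\sin^2\psi.
\]
Then $\sigma < h \leq \rho \leq H$ and $0 < \delta \leq w < \sigma^2$. Since $abc$ is extremal and $|bc|^2 \geq LD\kappa$, we have
$m \leq \sigma\rho^4$ and $m + \rho^2\kappa \leq \rho^4$. Convex combinations of these two inequalities give
\begin{equation}\label{eq:m}
  m + \theta\kappa \leq \sigma\rho^4 + \theta\sigma^2\rho^2 \qquad (0 \leq \theta \leq \rho^2).
\end{equation}
We also need the variant
\begin{equation}\label{eq:m2}
  m + \theta\kappa \leq \sigma\rho^4 + \theta\sigma^2\rho^2 + w/50 \qquad (0 \leq \theta \leq \sigma).
\end{equation}
To prove it, let $\rho^2 < \theta \leq \sigma$. Then $w > 0.2$ and $1 - k^2 \leq m \leq \sigma^2\rho^2 \leq \sigma^3$.
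So $k > 0.87$ and $\kappa = 2(1 - k^2)/(1 + k) \leq 1.07\sigma^2\rho^2$. The left side of~\eqref{eq:m} therefore exceeds the
right side by at most $0.07\sigma^2\rho^2(\sigma - \rho^2) < 0.003 < w/50$.

Since $V \leq 1$ on $X$, there is a point $e \in X$ with $t' = -V(e) \geq \sigma$. Put $U = -y(e) \leq 1$ and $U_0 = 1 - w/2$.
We claim that
\begin{equation}\label{eq:e}
  \sigma t' - U\delta \geq \sigma^2 - U_0\delta.
\end{equation}
This is clear if $U \leq U_0$, so let $U > U_0$. Consider the function
\[
  g(U) = \rho^2U^2 - (U - \sigma)^2 - \sigma\rho^4 - \sigma^3\rho^2U.
\]
We have $g(1) = (1 - \rho^2)(\sigma\rho^2 - \sigma^4) \geq w(\rho^2 - \sigma^3)$. On $[U_0, 1]$,
\[
  g'(U) = 1 - (2U - \sigma^3)(1 - \rho^2) \leq (4\rho^2 - 1)/3,
\]
and the last number is positive. Hence $g(U) \geq w(\rho^2/3 + 1/6 - \sigma^3) > w/50$.
By~\eqref{eq:m2} with $\theta = \sigma U$,
\[
  \rho^2U^2 - U^2\sin^2\psi - (\sigma - Uk)^2 = \rho^2U^2 - (U - \sigma)^2 - \sigma U\kappa > m.
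\]
On the other hand, $[ace] = DU > Dh \geq \tau r$. So~\eqref{eq:max} gives
\[
  H^2U^2 - U^2\sin^2\psi - (t' - Uk)^2 = ([ace]^2 - |ae|^2)\sin^2\psi \leq m.
\]
Consequently, $|t' - Uk| > |\sigma - Uk|$. Now $U^2 \geq \rho$ and $k^2 = 1 - h^2/L^2 \geq 1 - \rho^2/2$, while
$\rho(1 - \rho^2/2) \geq 1/2$ on $[\sigma, 1]$. Thus $Uk \geq 1/\sqrt2$, and $t' > 2Uk - \sigma > \sigma + 0.17$.
It follows that $\sigma(t' - \sigma) > 0.1 > w^2/2 \geq (U - U_0)\delta$, which proves~\eqref{eq:e}.

Now consider the triangle $cPe$. Computing in the oblique coordinates $(y,V)$, we find
\begin{gather*}
  \frac\sigma t\,[cPe]\sin\psi = |\sigma(H + t') - U\delta| \geq 1 - \sigma w - U_0\delta \geq 1 - \tau w + \frac{w^2}2 > \rho^2, \\
  \Bigl(\frac\sigma t\,|cP|\sin\psi\Bigr)^2 = (\sigma - \delta)^2 + \sigma\delta\kappa.
\end{gather*}
As $\rho^2 = [abc]\sin\psi$, the first line gives $[cPe] > \tau r$. So $[cPe]^2 - |cP|^2 \leq M$ by~\eqref{eq:max}.
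Using~\eqref{eq:m} with $\theta = \sigma\delta$, we deduce that $G(\delta) \leq 0$, where
\[
  G(\delta) = (1 - \sigma w - U_0\delta)^2 - (\sigma - \delta)^2 - \sigma\rho^4 - \sigma^3\rho^2\delta.
\]
But $G$ is concave, and for $0 < w < \sigma^2$ we have
\begin{align*}
  G(0) &= \sigma\bigl(1 - 2w + \sigma w^2 - (1 - w)^4\bigr) > 0, \\
  G(w) &= \sigma w(\sigma^2 - w + w^2 - w^3) + w^4/4 > 0.
\end{align*}
So $G > 0$ on $[0,w]$, a contradiction.
\end{proof}

\section{High extremal triangles}\label{sec:high}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
Put $p_1 = \min(p_V, p_\beta) \geq p_0$ and $P_1 = (p_1, \sigma)$. We verify the hypotheses of Lemma~\ref{lem:cap}.

\medskip
\noindent{\bf Step 1.} {\it Every $z \in X$ with $y(z) > 0$ and $\alpha(z) \leq 0$ lies in the triangle $ac\hat c$.}

The point $z$ lies in the angle $\angle ca\hat c$, so the claim is clear if $V(z) \leq H$. Let $V(z) > H$, and write
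$g = 1 + \alpha(z) \leq 1$, $g_0 = 1 - v$ and $\beta = \beta(z)$. By~\eqref{eq:ab} and~\eqref{eq:max},
\[
  g + \beta > g_0 + \beta_0, \qquad \beta g \leq \beta_0g_0.
\]
By convex position, $z$ and $a$ are on the same side of the line $bc$; that is, $\beta g_0 \leq \beta_0 g$.
Together with the first inequality, this gives $g > g_0$. Hence
\[
  \beta \leq \frac{\beta_0g_0}{g} \leq \beta_0 - \beta_0(g - g_0) \leq \beta_0 - (g - g_0)\min(1, \beta_0).
\]
By~\eqref{eq:chat}, the line $c\hat c$ does not separate $z$ from $a$, as required.

\medskip
\noindent{\bf Step 2.} {\it The position of $\hat c$.}
By~\eqref{eq:basic}, $1 - \beta_0 \leq \cos^2\phi$. Therefore
\[
  2\varepsilon \leq v\cos\phi = D\sin(\phi - \psi)\cos\phi \leq D(\sin\phi - \sin\psi) = D/L - H.
\]
So $|a\hat c| = L(H + \varepsilon) \leq D$, and
\begin{equation}\label{eq:ychat}
  x(\hat c) \geq 0, \qquad y(\hat c) = |a\hat c|\sin(\phi - \psi) = hv(1 + \varepsilon/H) \leq v < \sigma.
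\end{equation}

\medskip
\noindent{\bf Step 3.} {\it Hypothesis {\rm (a)} holds.}
Let $z \in X$ and $y(z) \geq \sigma$. By Steps 1 and 2 and~\eqref{eq:wedge}, $V(z) \leq 1$ or $\beta(z) \leq 0$.
In the first case $x(z) \geq p_V$, which suffices. In the second case~\eqref{eq:xy} gives
\[
  \langle z - P_\beta, P_\beta - c \rangle \geq (y(z) - \sigma)\,\frac{\sigma + \beta_0\cos\omega}{\sin^2\omega} \geq 0.
\]
For the last step, note that $\cos\omega < 0$ implies $\beta_0 \leq |bc| \leq L < \sqrt2$, while always
$\cos\omega \geq \cos2\phi \geq -\sigma^3$. Hence $|cz| \geq |cP_\beta| \geq |cP_1|$.

\medskip
\noindent{\bf Step 4.} {\it If $\hat c \in \Omega$, then hypothesis {\rm (b)} holds.}
The set $\Omega$ is convex, is preserved by increasing $x$, and contains $a$, $c$, $P_V$ and $P_\beta$.
Let $z \in X$ and $0 < y(z) < \sigma$.
\begin{itemize}
  \item If $\alpha(z) \leq 0$, then $z \in \Omega$ by Step 1.
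  \item If $\beta(z) \leq 0$, then $z$ is obtained from a point of the segment $cP_\beta$ by increasing $x$.
  \item Otherwise $\alpha(z) > 0$ and $V(z) \leq 1$. Since $abc$ is high, the segment $a\hat c$ contains a point $c'$ with $V(c') = 1$.
  Then $z$ is obtained from a point of $ac'$ or of $c'P_V$ by increasing $x$.
\end{itemize}

\noindent{\bf Step 5.} {\it The inclusion $\hat c \in \Omega$, and the conclusion.} Put
\[
  \nu = y(\hat c)/\sigma, \qquad Z = \hat c + (1 - \nu)(P_1 - c).
\]
The point $Z$ lies on the line $y = \sigma$, and by~\eqref{eq:ychat} the inclusion $\hat c \in \Omega$ is equivalent to $x(Z) \geq p_0$.
Write
\[
  n = L\sin\omega = k + h\cos\phi, \qquad j = L\sin(\phi - \psi) = k - h\cos\phi.
\]
Then
\[
  n + j = 2k, \quad nj = 1 - h^2, \quad 1 + \beta_0 = \frac{nH}h, \quad hv = Hj, \quad V(P_\beta) = \frac{\sigma + h}n.
\]

\medskip
\noindent{\bf Case 1.} $n \leq \sigma + h$. Here $P_1 = P_\beta$. Since $H/h = D/L \leq 2k$,
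\[
  1 + \beta_0 \leq 2kn = n^2 + 1 - h^2 \leq 1 + \sigma^2 + 2\sigma h \leq \tau^2.
\]
So $\beta_0 \leq \tau$ and $\min(1, \beta_0) \geq \sigma\beta_0$. Also $\nu \leq \tau v$ by~\eqref{eq:ychat}. Hence
\[
  \beta_0 - \beta(Z) = v\min(1, \beta_0) + (1 - \nu)\beta_0 \geq \beta_0(1 - v) \geq M\sin^2\phi,
\]
and $x(Z) \geq p_0$ by Lemma~\ref{lem:proj}.

Lemma~\ref{lem:cap} now gives a critical edge and the equality $p_\beta = p_0$. By the equality case of Lemma~\ref{lem:proj},
$\beta_0 = M\sin^2(\omega/2) = \sigma$. In view of~\eqref{eq:basic}, this forces $v = 0$. So $\psi = \phi$, $\varepsilon = 0$ and $M = \sigma L^2$.
Thus $L = \tau r$ and $H > 1$, whence $[abc] > \tau r$.

\medskip
\noindent{\bf Case 2.} $n > \sigma + h$. We show that this is impossible. Here $P_1 = P_V$ and $k \geq n/2 > \sigma$.
If $H = h = 1$, then $v = \varepsilon = 0$ and the triangle is low. So the first inequality in~\eqref{eq:near} is strict, and $p_1 > p_0$.
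Therefore the inequality $x(Z) \geq p_0$ will contradict Lemma~\ref{lem:cap}.

Put $\gamma = H - 1$ and $u = 1 - h < \sigma^2$. Then $H - V(Z) = (1 - \nu)\gamma - \varepsilon$.
By Lemma~\ref{lem:proj} and~\eqref{eq:near}, it suffices to prove $\sigma + k(H - V(Z)) \geq \sigma Hh$; that is,
\begin{equation}\label{eq:goal}
  \sigma uH + \gamma(k - \sigma) \geq k(\gamma\nu + \varepsilon).
\end{equation}
We have $j \leq u(1 + h)/(\sigma + h) \leq 1.31u$, so $kj = (j^2 + 2u - u^2)/2 \leq 1.14u$. Thus the number $Y = khv = Hkj$ satisfies
\begin{equation}\label{eq:Y}
  Y \leq 1.14\,uH, \qquad \sigma uH \geq 0.54\,Y, \qquad k\nu = \tau Y(1 + \varepsilon/H).
\end{equation}
Since $n > \sigma + h$ and $1 - \sigma/h \leq \sigma^2h$, we also have
\begin{equation}\label{eq:beta}
  1 - \beta_0 \leq 2 - H(1 + \sigma/h) \leq \sigma^2h - \gamma(1 + \sigma/h).
\end{equation}

\noindent{\bf Subcase 2.1.} $\varepsilon = 0$. Then $\gamma > 0$, and the right side of~\eqref{eq:goal} is at most $1.85\gamma uH$.
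This proves~\eqref{eq:goal} for $\gamma \leq 1/3$.

Let $\gamma > 1/3$. From $H \leq 2kh$ we get $k \geq H(1 + u)/2$ and $uH \leq H(1 - H/2) \leq 4/9$.
So the left side of~\eqref{eq:goal} exceeds the right side by at least
\[
  \tfrac12\gamma(\gamma - \sigma^3) - uH(1.35\gamma - \sigma).
\]
This is positive if $1.35\gamma \leq \sigma$. Otherwise it is at least $\frac12(\gamma^2 - 1.44\gamma + 0.54) > 0$.

\medskip
\noindent{\bf Subcase 2.2.} $\varepsilon > 0$ and $\gamma \geq 0$. By~\eqref{eq:beta}, $0 < 1 - \beta_0 \leq h(\sigma^2 - \tau\gamma)$.
So $\gamma < \sigma^3$ and, as $\cos\phi \geq \sigma$, we have $\varepsilon \leq hv(0.31 - 1.3\gamma) < 0.2$. By~\eqref{eq:Y},
\[
  k(\gamma\nu + \varepsilon) \leq Y(1.95\gamma + 0.31 - 1.3\gamma) \leq 0.47\,Y \leq \sigma uH,
\]
and~\eqref{eq:goal} follows.

\medskip
\noindent{\bf Subcase 2.3.} $\varepsilon > 0$ and $\gamma < 0$. As $abc$ is high, $-\gamma < \varepsilon$. Also $k - \sigma \leq \sigma^2k$.
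So it suffices to prove
\begin{equation}\label{eq:last}
  (1 + \sigma^2)k\varepsilon \leq \sigma uH.
\end{equation}
Put $\mu = \beta_0(1 - v) < 1$. By~\eqref{eq:basic} and~\eqref{eq:chat}, $\mu \geq 1 - \cos^2\phi$ and $\mu > 2\cos\phi - 1$,
so $\mu \geq 2\sqrt3 - 3$. Further, $2H\cos\phi = \beta_0 + (1 - v) \geq 2\sqrt\mu \geq 2\sin\phi$. Hence $\cos\phi \geq 1/\sqrt2$, and
\[
  \varepsilon = \frac{1 + \mu - 2H\cos\phi}{2\cos\phi} \leq \frac{(1 - \sqrt\mu)^2}{\sqrt2} < 0.072.
\]
In particular, $H > 0.928$. If $u \geq 0.18$, then $\sigma uH > 0.1 > (1 + \sigma^2)\varepsilon$.
If $u < 0.18$, then~\eqref{eq:beta} gives
\[
  1 - \beta_0 \leq \sigma^2h + 0.072(1 + \sigma/h) \leq 0.54\,h.
\]
So $k\varepsilon \leq 0.54\,Y/\sqrt2$, and~\eqref{eq:last} follows from~\eqref{eq:Y}, because $1 + \sigma^2 < \sqrt2$.

Thus~\eqref{eq:goal} holds in all subcases, and Case 2 cannot occur.
\end{proof}

\section{Proof of Theorem~\ref{thm:width}}\label{sec:final}

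\begin{proof}
Let $X$ satisfy the assumptions of Section~\ref{sec:aux}. Any extremal triangle is low or high, so
Propositions~\ref{prop:low} and~\ref{prop:high} show that a critical edge exists.

Let $bc$ be any critical edge, and let $a \in X$ satisfy $[abc] = \tau r$. Then
\[
  \Phi(abc) \geq \min(\sigma\tau^2r^2,\ \tau^2r^2 - r^2) = M,
\]
so $abc$ is extremal. By Proposition~\ref{prop:high} it is low, and by Proposition~\ref{prop:low} its two longer sides have length $\tau r$.
As $|bc| = r$, these sides are $ab$ and $ac$. The angles of the triangle are therefore $36^\circ$, $72^\circ$, $72^\circ$.

Proposition~\ref{prop:low} also says that the other edge at $c$ is critical and parallel to $ab$.
So the angle of $\conv X$ at $c$ equals $72^\circ + 36^\circ = 108^\circ$.
Repeating the argument around the boundary, we see that all edges have length $r$ and all angles equal $108^\circ$.
Hence $\conv X$ is a regular pentagon. Its width is the distance from $a$ to $bc$, which is $\tau$.
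\end{proof}

\begin{thebibliography}{9}

\bibitem{Eck69} J.~Eckhoff, {\it Transversalenprobleme vom Gallai'schen Typ}, Dissertation, Universit\"at G\"ottingen, 1969.

\bibitem{Gru58} B.~Gr\"unbaum, On common transversals, {\it Arch. Math.} 9 (1958), 465--469.

\bibitem{Hep05} A.~Heppes, New upper bound on the transversal width of $T(3)$-families of discs,
{\it Discrete Comput. Geom.} 34 (2005), 463--474.

\bibitem{HW17} A.~Holmsen, R.~Wenger, Helly-type theorems and geometric transversals, in:
{\it Handbook of Discrete and Computational Geometry}, 3rd ed., CRC Press, 2017.

\bibitem{Jer07} J.~Jer\'onimo Castro, Line transversals to translates of unit discs,
{\it Discrete Comput. Geom.} 37 (2007), 409--417.

\bibitem{JR11} J.~Jer\'onimo Castro, E.~Rold\'an-Pensado, Line transversals to translates of a convex body,
{\it Discrete Comput. Geom.} 45 (2011), 329--339.

\bibitem{Mag17} A.~Magazinov, On a conjecture by Eckhoff and Dolnikov concerning line transversals to Euclidean disks,
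arXiv:1710.11073, 2017.

\end{thebibliography}

\end{document}
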